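\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\wmu}{\widetilde{\mu}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rest}{Rest}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
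\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}{Problem}

\title[Symmetry breaking and beta moments]
{Moments of the beta distribution and differential symmetry breaking
operators for $(GL(3,\R),GL(2,\R))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the classification and construction of
the differential symmetry breaking operators (DSBOs) between principal series
representations for $(GL(3,\R),GL(2,\R))$. It covers all parameters, the three
root embeddings, and both the ordered and the symmetrized forms. For each
embedding, a DSBO is identified with a linear functional on polynomials in one
variable that annihilates the image of a first-order operator, namely, the one
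characterizing the beta distribution. The moments of this functional about $0$
give the ordered form, and its moments about $1/2$ give the symmetrized form.

We also obtain the general theorem on the ordered F-system from a change of
chart. As an application, we recover the differential intertwining operators
for $GL(3,\R)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A basic way to study the restriction of a representation of a reductive group
$G$ to a subgroup $G'$ is to find the $G'$-intertwining maps from it to
representations of $G'$. Such a map is called a \emph{differential symmetry
breaking operator} (DSBO) if it is a differential operator. For the principal
series of
\[
(G,G')=(GL(3,\R),GL(2,\R)),
\]
the DSBOs were classified by Ditlevsen--Labriet \cite{DL}.
Ditlevsen--Kubo--P\'erez-Vald\'es \cite{DKP} then determined them in two
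explicit forms by means of a new variant of the F-method. Our purpose is to give
a simpler proof of the main results of the latter paper,
\cite[Thms.~A--E]{DKP}. We describe them first, and then the idea of the proof.

\subsection{Symmetrized form and ordered form}

Fix an ordered basis of the opposite nilradical $\frakn_-$. A DSBO may be
expanded either in the ordered monomials in this basis or in their
symmetrizations. The two expansions are its \emph{ordered form} and its
\emph{symmetrized form}. The polynomial solutions to the F-system $D_F$ yield
the second one, and a linear map $S$, the \emph{symmetrization operator},
converts it into the first.

\begin{thmalph}[See Theorem \ref{thm:ordF}]
The solutions to the ordered F-system $\Ad(S)D_F=S\circ D_F\circ S^{-1}$
correspond bijectively to the DSBOs in ordered form. A solution $\varphi$ and
the solution $S^{-1}\varphi$ to $D_F$ define the same DSBO.
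\end{thmalph}

We regard the two forms as the expansions of a single distribution, supported at
a point, in the canonical coordinates of the second and of the first kind. From
this viewpoint there is no need to compute $S$ or either F-system.

\subsection{Classification and construction of DSBOs}

Let $G_1',G_2',G_3'$ be the copies of $GL(2,\R)$ in $GL(3,\R)$ occupying the
rows and columns $(1,2)$, $(2,3)$, $(1,3)$, respectively. Let $I(\xi,\lambda)$
and $J(\eta,\nu)$ be principal series representations of $G$ and $G_i'$.

\begin{problem}\label{prob}
Find the dimension of $\Diff_{G_i'}(I(\xi,\lambda),J(\eta,\nu))$ for all
parameters, together with a basis in both forms.
\end{problem}

The next two theorems summarize the answer, which is \cite[Thms.~B--E]{DKP}.

\begin{thmalph}[See Theorem \ref{thm:class}]
The dimension is at most two for $i=3$ and at most one for $i=1,2$. Its value is
given by explicit integrality and parity conditions on $(\xi,\eta;\lambda,\nu)$.
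\end{thmalph}

\begin{thmalph}[See Theorem \ref{thm:cons}]
There is a basis whose ordered forms are given by ${}_3F_1$-polynomials for
$i=3$ and by ${}_2F_0$-polynomials for $i=1,2$, and whose symmetrized forms are
given by Cayley continuants.
\end{thmalph}

We deduce both theorems from one reduction. For $c,d\in\CC$, put
\begin{equation}\label{eqn:B}
\calB:=s(1-s)\partial_s+c-sd,
\qquad\text{so that}\qquad
\calB s^n=(c+n)s^n-(d+n)s^{n+1}.
\end{equation}

\begin{thmalph}[See Theorem \ref{thm:reduction}]\label{Intro:D}
Let $i\in\{1,2,3\}$, and assume the necessary weight condition
\eqref{eqn:weight}. For explicit $c$, $d$, $m$ and $m'\in\{m-1,m\}$, we have
\[
\Diff_{G_i'}(I(\xi,\lambda),J(\eta,\nu))\simeq
\{L\in\Pol_m[s]^\vee: L(\calB q)=0\text{ for all }q\in\Pol_{m'}[s]\}.
\]
\end{thmalph}

Here $s=z/(xy)$, where $x,y,z$ are the entries of a lower triangular unipotent
matrix. Up to factorials, the coefficients of the ordered form are the moments
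$L(s^n)$, and those of the symmetrized form are $L((s-\frac12)^n)$. In the basis
$s^n$ the operator $\calB$ is bidiagonal, which gives the classification and the
hypergeometric polynomials. In the basis $(2s-1)^n$ the matrix of $2\calB$ is
Cayley's tridiagonal matrix, which gives the continuants.

\subsection{Relation to other work}

The answer to Problem \ref{prob} is not new; the contribution of this paper is
Theorem \ref{Intro:D} and the resulting proof. Table \ref{table:comparison}
compares the approaches.

The closest earlier argument is that of \cite{DL}, where the differential
equations for the distribution kernel are solved by recurrence relations for
each of its three possible supports. This gives the ordered forms, but not the
symmetrized ones. We start from the same kernel, but let the Lie algebra act on
the test polynomials. The three problems then become one, and the symmetrized
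forms cost only an affine substitution.

In \cite{DKP}, the F-system for $i=3$ is reduced to a fourth-order equation,
which is conjugated into a hypergeometric equation by an operator of infinite
order. The conjugation is undone by a transformation formula for ${}_2F_1$. The
case $i=1$ requires a further factorization, and the case $i=2$ a duality. None
of these steps occurs below. The Cayley continuants were found earlier, for
$G=G'=SL(3,\R)$, by Kubo--P\'erez-Vald\'es \cite{KPV}.

\begin{table}[ht]
\caption{Comparison of the proofs}\label{table:comparison}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & Equations & Ordered & Symmetrized\\ \hline
\cite{DL} & kernel equations for three supports & Yes & No\\ \hline
\cite{DKP} & F-systems and their conjugates & Yes & Yes\\ \hline
This paper & $L\circ\calB=0$ & Yes & Yes\\ \hline
\end{tabular}
\end{table}

Several ingredients are borrowed. Lemma \ref{lem:duality} is a form of the
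duality theorem of Kobayashi--Pevzner \cite[Thm.~2.9]{KP1}. The relation between
symmetrization and exponential coordinates is classical and also underlies
\cite{KPV}. The variable $s$ is the counterpart, for test functions, of the
T-saturation of \cite{KP2} used in \cite{DKP,KPV}, and minors serve as
equivariant functions already in \cite{DL}. The operator $\calB$ is the Stein
operator of the beta distribution \cite{Do,GR}. Treating tridiagonal matrices of
Sylvester--Kac type by a first-order equation is an old device (cf.\ \cite{TT}).
Our proofs do not depend on any result of these papers.

\subsection{Organization of the paper}

Section \ref{sec:general} deals with arbitrary reductive pairs and contains the
theorem on the ordered F-system. In Section \ref{sec:results}, we specialize to
$GL(3,\R)$ and state the answer to Problem \ref{prob} in full. It is proved in
four steps in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section
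\ref{sec:DIO} gives the application to $G=G'$.

\medskip
\noindent\textbf{Notation}:
We write $\N$ for the non-negative integers, $[p,q]_\Z:=\{n\in\Z:p\le n\le q\}$
and $(a)_n:=a(a+1)\cdots(a+n-1)$.

\smallskip
\noindent\textbf{Convention}:
The space $\Pol_m[s]$ of polynomials of degree at most $m$ is $\{0\}$ if $m<0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Point functionals and the ordered F-system}\label{sec:general}

The aim of this section is to describe a DSBO, and its two forms, through its
value at the identity. Only Lemmas \ref{lem:duality} and \ref{lem:charts} are
used in later sections.

\subsection{Notation}

Let $G'\subset G$ be real reductive groups with parabolic subgroups
$P'=M'A'N_+'$ and $P=MAN_+$, where $M'A'\subset MA$ and $N_+'\subset N_+$. Let
$N_-$ be opposite to $N_+$. Gothic letters denote real Lie algebras. Take
finite-dimensional representations $(\sigma,V)$ of $P$ and $(\tau,W)$ of $P'$,
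trivial on $N_+$ and $N_+'$, respectively. The group $G$ acts by left
translation on
\[
I:=\{f\in C^\infty(G,V): f(gp)=\sigma(p)^{-1}f(g)\text{ for }p\in P\}.
\]
The representation $J$ of $G'$ is defined in the same way from $\tau$. As in
\cite[Def.~2.1]{KP1}, the space $\Diff_{G'}(I,J)$ of DSBOs consists of the
continuous $G'$-maps $\DD\colon I\to J$ for which $G'/P'\to G/P$ sends the
support of $\DD f$ into that of $f$. We write $dR$ for differentiation from the
right, $\Rest$ for restriction to $G'$, and
\[
(\calE_Cf)(g):=\partial_t f(\exp(tC)g)\big|_{t=0}.
\]

\subsection{DSBOs as point functionals}

A \emph{point functional} is a map $\ell\colon I\to W$ that is a finite sum of
derivatives of $f|_{N_-}$ at $e$, with coefficients in $\Hom(V,W)$. It makes
sense on germs of sections at $eP$, and it is determined by its values on the
$V$-valued polynomials on $N_-$. We put
\[
(\DD_\ell f)(g'):=\ell(f(g'\,\cdot\,))\qquad(g'\in G').
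\]

\begin{lemma}\label{lem:duality}
The map $\ell\mapsto\DD_\ell$ is a linear isomorphism onto $\Diff_{G'}(I,J)$
from the space of point functionals such that
\begin{alignat}{2}
\ell(f(h\,\cdot\,))&=\tau(h)^{-1}\ell(f)&\qquad&(h\in M'A',\ f\in I),
\label{eqn:MA}\\
\ell\circ\calE_C&=0&&(C\in\frakn_+').\label{eqn:N}
\end{alignat}
It suffices to test these conditions on polynomials on $N_-$.
\end{lemma}

\begin{proof}
Given a DSBO $\DD$, the distribution $\ell(f):=(\DD f)(e)$ is supported at $eP$,
hence is a point functional, and $\DD=\DD_\ell$ by equivariance. Conversely, for
any point functional $\ell$, the map $\DD_\ell\colon I\to C^\infty(G',W)$ is
continuous, equivariant and local. Its image lies in $J$ exactly when
$\ell(f(p\,\cdot\,))=\tau(p)^{-1}\ell(f)$ for all $p\in P'$ and $f\in I$. As
$N_+'=\exp\frakn_+'$, this amounts to \eqref{eqn:MA} and \eqref{eqn:N}. Both are
equalities between point functionals, since $P'$ fixes $eP$. This gives the last
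assertion.
\end{proof}

\subsection{Two charts}

Fix an ordered basis $X_1,\dots,X_n$ of $\frakn_-$. For $\mathbf r\in\N^n$, put
$X^{\mathbf r}_\ord:=X_1^{r_1}\cdots X_n^{r_n}$, and let $X^{\mathbf r}_\sym$ be
the average of this product over all orderings of its factors. Define two charts
of $N_-$ at $e$ by
\[
\kappa_\ord(x):=\exp(x_1X_1)\cdots\exp(x_nX_n),\qquad
\kappa_\sym(x):=\exp(x_1X_1+\dots+x_nX_n).
\]
Let $\upsilon\in\{\ord,\sym\}$. Every point functional has the form
\[
\ell^\upsilon_\psi(f):=\psi(\partial_x)(f\circ\kappa_\upsilon)(0)
\]
for a unique
$\psi=\sum\zeta^{\mathbf r}\psi_{\mathbf r}\in\CC[\zeta]\otimes\Hom(V,W)$.

\begin{lemma}\label{lem:charts}
For $\ell=\ell^\upsilon_\psi$, we have
\[
\DD_\ell=\Rest\circ\sum_{\mathbf r}\psi_{\mathbf r}\,dR(X^{\mathbf r}_\upsilon),
\qquad
\psi_{\mathbf r}v=\frac{\ell(x^{\mathbf r}v)}{\mathbf r!}\quad(v\in V),
\]
where $x^{\mathbf r}$ is the monomial in the chart $\kappa_\upsilon$.
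\end{lemma}

\begin{proof}
The second formula is clear. The first follows from
$\partial_x^{\mathbf r}f(g\kappa_\upsilon(x))|_{x=0}
=dR(X^{\mathbf r}_\upsilon)f(g)$.
For $\upsilon=\ord$, this is the definition of $dR$. For $\upsilon=\sym$, take
the coefficient of $x^{\mathbf r}$ in the Taylor series
$\sum_l dR(\sum_jx_jX_j)^lf(g)/l!$ of $f(g\kappa_\sym(x))$.
\end{proof}

\subsection{Ordered F-system}

We recall the definitions of \cite{DKP}. The sum
$\sum\psi_{\mathbf r}\,dR(X^{\mathbf r}_\upsilon)$ is denoted by
$\Symb_\ord^{-1}\psi$ for $\upsilon=\ord$ and by $\Symb_0^{-1}\psi$ for
$\upsilon=\sym$. The symmetrization operator is determined by
$\Symb_\ord^{-1}\circ S=\Symb_0^{-1}$. By Lemma \ref{lem:charts}, it is just the
change of chart:
\begin{equation}\label{eqn:S}
\ell^\ord_{S\psi}=\ell^\sym_\psi.
\end{equation}

Identify $\CC[\zeta]$ with the complex symmetric algebra of $\frakn_-$, and let
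$\calH$ be the space of $M'A'$-invariants in $\CC[\zeta]\otimes\Hom(V,W)$. Let
$d\pi^*$ be the infinitesimal action on densities with values in the dual
bundle, written in the chart $\kappa_\sym$. The algebraic Fourier transform is
the algebra isomorphism given by $\widehat{x_j}=\partial_{\zeta_j}$ and
$\widehat{\partial_{x_j}}=-\zeta_j$. The \emph{F-system} is
\[
\widehat{d\pi^*(C)}\,\psi=0\quad(C\in\frakn_+'),\qquad\psi\in\calH.
\]
Let $D_F$ be this system, or any linear system on $\calH$ with the same solution
space $\Sol_{D_F}$. The \emph{ordered F-system} $\Ad(S)D_F$ is its conjugate by
$S$, a system on $S\calH$.

\begin{theorem}\label{thm:ordF}
We have a commutative diagram of linear isomorphisms
\[
\begin{tikzcd}[column sep=2.6cm]
\Sol_{\Ad(S)D_F}\arrow[r,"\Rest\circ\Symb_\ord^{-1}"]\arrow[d,"S^{-1}"']
&\Diff_{G'}(I,J).\\
\Sol_{D_F}\arrow[ur,"\Rest\circ\Symb_0^{-1}"']&
\end{tikzcd}
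\]
\end{theorem}

\begin{proof}
As $\kappa_\sym$ commutes with conjugation by $M'A'$, condition \eqref{eqn:MA}
for $\ell^\sym_\psi$ means that $\psi\in\calH$. In this chart the Haar measure of
$N_-$ is Lebesgue measure, so the invariance of integration shows that
$d\pi^*(C)$ is the formal transpose of $\calE_C$. Transposition followed by the
Fourier transform reverses products and sends $x_j\mapsto\partial_{\zeta_j}$ and
$\partial_{x_j}\mapsto\zeta_j$. By the Leibniz rule, this is the adjoint for the
pairing $(\psi,F)\mapsto\psi(\partial_x)F(0)$. Hence \eqref{eqn:N} for
$\ell^\sym_\psi$ is the F-system, and the diagonal arrow is an isomorphism by
Lemmas \ref{lem:duality} and \ref{lem:charts}. The rest follows from
$\Sol_{\Ad(S)D_F}=S\Sol_{D_F}$ and \eqref{eqn:S}.
\end{proof}

\begin{remark}
In \cite{DKP}, the ordered F-system is posed on $\calH$. This agrees with our
definition whenever $S$ commutes with $M'A'$, for instance when the $X_j$ are
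eigenvectors of $M'A'$, as they are for $GL(3,\R)$. We use $S\calH$ because $S$
need not commute with every automorphism of $\frakn_-$. Indeed, for the
Heisenberg algebra with $[X_1,X_2]=-X_3$, the automorphism
$X_1\leftrightarrow X_2$, $X_3\mapsto-X_3$ fixes $\zeta_1\zeta_2$ but not
$S(\zeta_1\zeta_2)=\zeta_1\zeta_2+\frac12\zeta_3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{DSBOs for \texorpdfstring{$(GL(3,\R),G_i')$, $i=1,2,3$}{(GL(3,R),Gi')}}
\label{sec:results}

In this section, we fix the notation for $G=GL(3,\R)$ and state the
classification and construction theorems.

\subsection{Setup and notation}

Let $P=MAN_+$ be the upper triangular subgroup, with $MA$ diagonal. Put
$N_1^+=E_{1,2}$, $N_2^+=E_{2,3}$ and $N_3^+=E_{1,3}$. Their transposes
$N_1^-,N_2^-,N_3^-$ form our ordered basis of $\frakn_-$, and $D_j:=dR(N_j^-)$.
For $(\xi,\lambda)\in(\Z/2\Z)^3\times\CC^3$, let $I(\xi,\lambda)$ be the
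representation $I$ attached to the character
\[
\chi_{\xi,\lambda}(\diag(h_1,h_2,h_3)):=\prod_j\sgn(h_j)^{\xi_j}|h_j|^{\lambda_j}.
\]
Likewise, $(\eta,\nu)\in(\Z/2\Z)^2\times\CC^2$ defines a representation
$J(\eta,\nu)$ of $G_i'$, induced from $P\cap G_i'=M_i'A_i'\exp(\R N_i^+)$. We
write $\Rest_i$ for restriction to $G_i'$.

For a triple $v$, let $v|_i$ be $(v_1,v_2)$, $(v_2,v_3)$, $(v_1,v_3)$ for
$i=1,2,3$, respectively. For $\alpha\in\N^2$, put
$\hat\alpha:=(\alpha_1,\alpha_2-\alpha_1,-\alpha_2)$. The \emph{weight
condition} is
\begin{equation}\label{eqn:weight}
\nu=(\lambda+\hat\alpha)|_i\quad\text{and}\quad
\eta\equiv(\xi+\hat\alpha)|_i\bmod 2\qquad\text{for some }\alpha\in\N^2.
\end{equation}
Such an $\alpha$ is unique. It is listed in Table \ref{table:parameters}, which
also defines $c$ and $d$. We set
\[
m:=\min(\alpha),\qquad k:=1-d,\qquad a:=2c-d.
\]

\begin{table}[ht]
\caption{The parameters $\alpha$, $c$ and $d$}\label{table:parameters}
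\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
\hline
$i$&$\alpha_1$&$\alpha_2$&$c$&$d$\\ \hline
$1$&$\nu_1-\lambda_1$&$\nu_1+\nu_2-\lambda_1-\lambda_2$
 &$\lambda_1-\nu_2-1$&$-\alpha_2$\\
$2$&$\lambda_2+\lambda_3-\nu_1-\nu_2$&$\lambda_3-\nu_2$
 &$\nu_2-\lambda_2+1$&$-\alpha_1$\\
$3$&$\nu_1-\lambda_1$&$\lambda_3-\nu_2$
 &$\nu_2-\lambda_2+1$&$\nu_2-\nu_1+2$\\ \hline
\end{tabular}
\end{table}

\subsection{Classification of DSBOs}

We distinguish three cases:
\begin{enumerate}
\item[(a)] $k\notin[1,m]_\Z$;
\item[(b)] $k\in[1,m]_\Z$ and $1-c\notin[1,k]_\Z$;
\item[(c)] $k\in[1,m]_\Z$ and $1-c\in[1,k]_\Z$.
\end{enumerate}
For $i=1,2$, we have $k>m$, so only (a) occurs.

\begin{theorem}\label{thm:class}
The space $\Diff_{G_i'}(I(\xi,\lambda),J(\eta,\nu))$ is zero unless
\eqref{eqn:weight} holds. If it holds, then the dimension is as follows.
\begin{enumerate}
\item For $i=3$, it is one in cases \textup{(a)} and \textup{(b)}, and two in
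case \textup{(c)}.
\item For $i=1,2$, it is one if $\alpha_i=m$ or $-c\in[0,m]_\Z$, and zero
otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}
These are the parameter sets of \cite{DKP}. For $i=3$, we have
$k=\nu_1-\nu_2-1$ and $1-c=\lambda_2-\nu_2$, so (a), (b), (c) give the sets
$\Phi_{3,a}$, $\Phi_{3,b}$, $\Phi_{3,c}$ there. For $i=1,2$, the condition
$\alpha_i=m$ gives $\Phi_{i,a}$. If $\alpha_i>m$, then $-c\in[0,m]_\Z$ reads
$\nu_1-\lambda_2\in[1,\alpha_2+1]_\Z$ for $i=1$ and
$\lambda_2-\nu_2\in[1,\alpha_1+1]_\Z$ for $i=2$, which gives $\Phi_{i,b}$.
\end{remark}

\subsection{Construction of DSBOs}

Define linear maps from $\Pol_m[t]$ to differential operators by
\[
T_\alpha^\ord t^n:=D_1^{\alpha_1-n}D_2^{\alpha_2-n}D_3^n,\qquad
T_\alpha^\sym t^n:=\sym\big(D_1^{\alpha_1-n}D_2^{\alpha_2-n}D_3^n\big),
\]
where $\sym$ averages over the orderings of the factors. The \emph{Cayley
continuant} $\Cay_n=\Cay_n(a,b)$ is the $n\times n$ tridiagonal determinant with
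diagonal $a,\dots,a$, superdiagonal $1,2,\dots$ and subdiagonal $b,b-1,\dots$.
Equivalently,
\begin{equation}\label{eqn:Cay}
\Cay_0=1,\qquad\Cay_1=a,\qquad\Cay_{n+1}=a\Cay_n+n(n-1-b)\Cay_{n-1}.
\end{equation}
With $\gamma^\alpha_n:=(-\alpha_1)_n(-\alpha_2)_n/n!$, we put
\[
{}_3F_1[-\alpha_1,-\alpha_2,c;d;t]
:=\sum_{n=0}^{\min(\alpha)}\gamma^\alpha_n\frac{(c)_n}{(d)_n}t^n,
\qquad
p^{(\alpha)}_{a,b}(t)
:=\sum_{n=0}^{\min(\alpha)}\gamma^\alpha_n\frac{\Cay_n(a,b)}{2^n(-b)_n}t^n.
\]

\begin{theorem}\label{thm:cons}
Assume \eqref{eqn:weight}. In cases \textup{(a)} and \textup{(c)}, we have
\begin{equation}\label{eqn:D1}
\DD^{(1)}:=\Rest_i\circ T_\alpha^\ord\,{}_3F_1[-\alpha_1,-\alpha_2,c;d;t]
=\Rest_i\circ T_\alpha^\sym p^{(\alpha)}_{a,-d}.
\end{equation}
In cases \textup{(b)} and \textup{(c)}, with $\alpha':=(\alpha_1-k,\alpha_2-k)$,
we have
\begin{equation}\label{eqn:D2}
\begin{aligned}
\DD^{(2)}&:=\Rest_3\circ D_3^k\,T_{\alpha'}^\ord\,
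 {}_3F_1[-\alpha_1',-\alpha_2',c+k;k+1;t]\\
&\phantom{:}=\Rest_3\circ D_3^k\,T_{\alpha'}^\sym p^{(\alpha')}_{a,-k-1}.
\end{aligned}
\end{equation}
If $\Diff_{G_i'}(I(\xi,\lambda),J(\eta,\nu))\neq\{0\}$, then a basis is
$\{\DD^{(1)}\}$ in case \textup{(a)}, $\{\DD^{(2)}\}$ in case \textup{(b)}, and
$\{\DD^{(1)},\DD^{(2)}\}$ in case \textup{(c)}. If moreover $i=1,2$, then
\begin{equation}\label{eqn:2F0}
\DD^{(1)}=\Rest_i\circ T_\alpha^\ord\,{}_2F_0[-\alpha_i,c;t].
\end{equation}
\end{theorem}

In case (c), the coefficients with $n\ge k$ in \eqref{eqn:D1} have the form
$0/0$. They are understood as limits in $d$, with $c$ fixed and $a=2c-d$. Thus
the ${}_3F_1$-series terminates at $n=-c$, as usual.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thm:class} and \ref{thm:cons}: Steps 1 and 2}
\label{sec:proof1}

The aim of this section is to work out conditions \eqref{eqn:MA} and
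\eqref{eqn:N}. Matrix multiplication gives
\begin{equation}\label{eqn:coordinates}
\bar n(x,y,z):=\begin{pmatrix}1&0&0\\x&1&0\\z&y&1\end{pmatrix}
=\kappa_\ord(x,y,z)=\kappa_\sym\big(x,y,z-\tfrac12xy\big).
\end{equation}
Put $s:=z/(xy)$. Since
$x^{\beta_1-n}y^{\beta_2-n}z^n=x^{\beta_1}y^{\beta_2}s^n$, we have
\[
\CC[x,y,z]=\bigoplus_{\beta\in\N^2}\calP_\beta,\qquad
\calP_\beta:=x^{\beta_1}y^{\beta_2}\Pol_{\min(\beta)}[s].
\]

\subsection{Step 1: Equivariance under the diagonal subgroup}

For $h=\diag(h_1,h_2,h_3)$, we have
$f(h\bar n)=\chi_{\xi,\lambda}(h)^{-1}f(h\bar nh^{-1})$. The conjugation
multiplies $x$ by $h_2/h_1$ and $y$ by $h_3/h_2$, and it fixes $s$. Hence
$f\mapsto f(h\,\cdot\,)$ acts on $\calP_\beta$ by the scalar
$\chi_{\xi+\hat\beta,\lambda+\hat\beta}(h)^{-1}$. Therefore \eqref{eqn:MA}
forces $\ell=0$ if \eqref{eqn:weight} fails. If \eqref{eqn:weight} holds, as we
assume from now on, then \eqref{eqn:MA} says that $\ell$ vanishes on
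$\calP_\beta$ for all $\beta\ne\alpha$. Such $\ell$ correspond bijectively to
the functionals $L\in\Pol_m[s]^\vee$ via
\begin{equation}\label{eqn:L}
\ell\big(x^{\alpha_1}y^{\alpha_2}q(s)\big)=\alpha_1!\,\alpha_2!\,L(q).
\end{equation}
We write $\DD_L$ for $\DD_\ell$.

\subsection{Step 2: Invariance under the root vector}

Put $\delta_1=(1,0)$, $\delta_2=(0,1)$, $\delta_3=(1,1)$ and
$m':=\min(\alpha-\delta_i)$.

\begin{theorem}\label{thm:reduction}
The map $L\mapsto\DD_L$ is a linear isomorphism
\[
\{L\in\Pol_m[s]^\vee:L(\calB q)=0\text{ for all }q\in\Pol_{m'}[s]\}
\xrightarrow{\ \sim\ }\Diff_{G_i'}(I(\xi,\lambda),J(\eta,\nu)).
\]
\end{theorem}

\begin{proof}
For $g\in G$, let $\Delta_j$ be the $j$th entry of the first column, and let
$\Delta_{jl}$ be the minor of the first two columns in rows $j,l$. On $N_-$,
\[
(\Delta_1,\Delta_2,\Delta_3)=(1,\,x,\,xys),\qquad
(\Delta_{12},\Delta_{13},\Delta_{23})=(1,\,y,\,xy(1-s)).
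\]
Right translation by an element of $P$ with diagonal $(h_1,h_2,h_3)$ multiplies
$\Delta_j$ by $h_1$ and $\Delta_{jl}$ by $h_1h_2$. So the monomial
$F=x^{\beta_1}y^{\beta_2}s^n\in\calP_\beta$, viewed as a germ of a section, is
given near $e$ by
\[
\Delta_1^{\lambda_2-\lambda_1-\beta_1}\,\Delta_2^{\beta_1-n}\,\Delta_3^{n}\;
\Delta_{12}^{\lambda_3-\lambda_2-\beta_2+n}\,\Delta_{13}^{\beta_2-n}\;
(\det)^{-\lambda_3}.
\]
The derivation $\calE_i:=\calE_{N_i^+}$ is an infinitesimal row operation. It
kills all but two of these six functions:
\[
\calE_1(\Delta_1,\Delta_{13})=(\Delta_2,\Delta_{23}),\quad
\calE_2(\Delta_2,\Delta_{12})=(\Delta_3,\Delta_{13}),\quad
\calE_3(\Delta_1,\Delta_{12})=(\Delta_3,-\Delta_{23}).
\]
By the product rule, we obtain on $N_-$
\begin{align*}
\calE_1F&=x\big[(\lambda_2-\lambda_1-\beta_1)+(\beta_2-n)(1-s)\big]F,\\
\calE_2F&=y\big[(\beta_1-n)s+(\lambda_3-\lambda_2-\beta_2+n)\big]F,\\
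\calE_3F&=xy\big[(\lambda_2-\lambda_1-\beta_1)s
 -(\lambda_3-\lambda_2-\beta_2+n)(1-s)\big]F.
\end{align*}
The right-hand sides are polynomials in $x,y,z$, so
$\calE_i\calP_\beta\subset\calP_{\beta+\delta_i}$. By Step 1, condition
\eqref{eqn:N} therefore concerns only $\beta=\alpha-\delta_i$. The $i$th bracket
equals $(-1)^i[(c+n)-(d+n)s]$, where $(c,d)$ is
\[
(\lambda_1-\lambda_2+\beta_1-\beta_2,\,-\beta_2),\quad
(\lambda_3-\lambda_2-\beta_2,\,-\beta_1),\quad
(\lambda_3-\lambda_2-\beta_2,\,\lambda_3-\lambda_1-\beta_1-\beta_2)
\]
for $i=1,2,3$, respectively. For $\beta=\alpha-\delta_i$, these are the values
in Table \ref{table:parameters}. Thus
\[
\calE_iF=(-1)^ix^{\alpha_1}y^{\alpha_2}\,\calB s^n\qquad(0\le n\le m')
\]
by \eqref{eqn:B}, and Lemma \ref{lem:duality} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thm:class} and \ref{thm:cons}: Steps 3 and 4}
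\label{sec:proof2}

In this section, we solve $L\circ\calB=0$ and then expand the solutions in the
two charts.

\subsection{Step 3: Solve the moment equations}

We have $m'=m-1$ unless $i\in\{1,2\}$ and $\alpha_i>m$, in which case $m'=m=-d$.
By \eqref{eqn:B}, the equations for the moments $\mu_n:=L(s^n)$ are thus
\begin{alignat}{2}
(d+n)\mu_{n+1}&=(c+n)\mu_n&\qquad&\text{for }0\le n<m,\label{eqn:rec}\\
0&=(c+m)\mu_m&&\text{if }i\in\{1,2\}\text{ and }\alpha_i>m.\label{eqn:extra}
\end{alignat}

\begin{proof}[Proof of Theorem \ref{thm:class}]
In case (a), none of the factors $d+n$ in \eqref{eqn:rec} vanishes. So the
solutions to \eqref{eqn:rec} are the multiples of the functional $L^{(1)}$ with
$\mu_n=(c)_n/(d)_n$. For this functional, \eqref{eqn:extra} says that
$(c)_{m+1}=0$, that is, $-c\in[0,m]_\Z$. This proves (2), and also (1) in case
(a).

In cases (b) and (c), we have $i=3$, and $d+n$ vanishes exactly for $n=k-1$. The
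equations with $n\neq k-1$ leave $\mu_0$ and $\mu_k$ free and give
\begin{equation}\label{eqn:moments}
\mu_n=\frac{(c)_n}{(d)_n}\mu_0\quad(0\le n<k),\qquad
\mu_{k+n}=\frac{(c+k)_n}{n!}\mu_k\quad(0\le n\le m-k).
\end{equation}
The remaining equation is $(c)_k\mu_0=0$. Hence $(\mu_0,\mu_k)=(0,1)$ always
gives a solution $L^{(2)}$, whereas $(\mu_0,\mu_k)=(1,0)$ gives a solution
$L^{(1)}$ if and only if $(c)_k=0$. The last condition is case (c).
\end{proof}

\subsection{Step 4: Read off the two forms}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Put $w:=2s-1$ and $\wmu_n:=L(w^n)$. By \eqref{eqn:coordinates}, the monomial
with exponent $(\beta_1-n,\beta_2-n,n)$ is $x^{\beta_1}y^{\beta_2}s^n$ in the
chart $\kappa_\ord$, and $x^{\beta_1}y^{\beta_2}(w/2)^n$ in the chart
$\kappa_\sym$. Since
$\gamma_n^\alpha=\alpha_1!\,\alpha_2!/((\alpha_1-n)!\,(\alpha_2-n)!\,n!)$, Lemma
\ref{lem:charts} and \eqref{eqn:L} yield
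\begin{equation}\label{eqn:forms}
\DD_L=\Rest_i\circ T_\alpha^\ord\sum_{n=0}^m\gamma^\alpha_n\,\mu_n\,t^n
=\Rest_i\circ T_\alpha^\sym\sum_{n=0}^m\gamma^\alpha_n\,\frac{\wmu_n}{2^n}\,t^n.
\end{equation}
In the variable $w$, we have $2\calB=(1-w^2)\partial_w+a-wd$. Thus
$L(\calB w^n)=0$ reads
\begin{equation}\label{eqn:rec2}
(d+n)\wmu_{n+1}=a\wmu_n+n\wmu_{n-1}\qquad(0\le n<m).
\end{equation}

First, let $L=L^{(1)}$. Multiplying \eqref{eqn:rec2} by $(d)_n$ shows that
$(d)_n\wmu_n$ satisfies \eqref{eqn:Cay} with $b=-d$. In case (a), we therefore
have
\[
\mu_n=\frac{(c)_n}{(d)_n},\qquad\wmu_n=\frac{\Cay_n(a,-d)}{(d)_n},
\]
and \eqref{eqn:forms} becomes \eqref{eqn:D1}. In case (c), apply this
computation to the functional with moments $(c)_n/(d+\varepsilon)_n$. It tends
to $L^{(1)}$ as $\varepsilon\to0$, because $(c)_n=0$ for $n\ge k$. So
\eqref{eqn:forms} again becomes \eqref{eqn:D1}.

Next, let $L=L^{(2)}$, so that $\wmu_n=0$ for $n<k$ and $\wmu_k=2^k$. Replace
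$n$ by $k+n$ in \eqref{eqn:rec2} and multiply by $n!$. As $d+k=1$, we find that
$2^{-k}n!\,\wmu_{k+n}$ satisfies \eqref{eqn:Cay} with $b=-k-1$. Hence
\[
\frac{\wmu_{k+n}}{2^{k+n}}=\frac{\Cay_n(a,-k-1)}{2^n\,n!},
\qquad\text{while}\qquad
\frac{\gamma^\alpha_{k+n}}{n!}=\gamma^\alpha_k\,\frac{\gamma^{\alpha'}_n}{(k+1)_n}.
\]
Insert these and \eqref{eqn:moments} into \eqref{eqn:forms}. Since $D_3$
commutes with $D_1$ and $D_2$, the result is \eqref{eqn:D2} multiplied by
$\gamma^\alpha_k\neq0$. The assertion on bases now follows from Step 3.

Finally, let $i\in\{1,2\}$. Then $(d)_n$ cancels a factor of $\gamma_n^\alpha$,
so the ${}_3F_1$-polynomial in \eqref{eqn:D1} is the part of degree at most $m$
of ${}_2F_0[-\alpha_i,c;t]=\sum_n(-\alpha_i)_n(c)_nt^n/n!$. There are no further
terms if and only if $(-\alpha_i)_{m+1}(c)_{m+1}=0$, which is the condition in
Theorem \ref{thm:class}~(2). This proves \eqref{eqn:2F0}.
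\end{proof}

\begin{remark}
If $\operatorname{Re}d>\operatorname{Re}c>0$, then $(c)_n/(d)_n$ is the $n$th
moment of Euler's beta integral. By \eqref{eqn:L}, we then have
\[
(\DD^{(1)}f)(g')=\frac{1}{B(c,d-c)}\int_0^1
\partial_x^{\alpha_1}\partial_y^{\alpha_2}
f\big(g'\bar n(x,y,sxy)\big)\Big|_{x=y=0}\,s^{c-1}(1-s)^{d-c-1}\,\mathrm{d}s.
\]
For $s=0,\frac12,1$, the derivative in the integrand is
$D_1^{\alpha_1}D_2^{\alpha_2}$, its symmetrization, and
$D_2^{\alpha_2}D_1^{\alpha_1}$, respectively. So $\DD^{(1)}$ is an average over
a one-parameter family of orderings, of the kind introduced by Cahill--Glauber
\cite{CG}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential intertwining operators for
\texorpdfstring{$GL(3,\R)$}{GL(3,R)}}\label{sec:DIO}

We close with the case $G'=G$ (cf.\ \cite[Thms.~F and G]{DKP} and \cite{KPV}).
The classification is stated in the form familiar from the
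Verma--Bernstein--Gelfand--Gelfand theorem. Put $\rho:=(1,0,-1)$.

\begin{theorem}
The space $\Diff_G(I(\xi,\lambda),I(\xi',\lambda'))$ is non-zero if and only if
$(\xi',\lambda')=(\xi+\hat\alpha,\lambda+\hat\alpha)$ for some $\alpha\in\N^2$
and $\lambda'-\rho$ is a permutation of $\lambda-\rho$. It is then spanned by
\[
T_\alpha^\ord\,{}_2F_0[-\alpha_1,\lambda_1-\lambda_2'-1;t]
=T_\alpha^\sym
p^{(\alpha)}_{\lambda_1+\lambda_1'-\lambda_2-\lambda_2'-2,\ \alpha_2}.
\]
\end{theorem}

\begin{proof}
Step 1, applied to $MA$, gives the first condition. Since $N_1^+$ and $N_2^+$
generate $\frakn_+$, we need the functionals $L$ that solve the equations for
both $i=1$ and $i=2$, with $\nu=\lambda'|_i$. Put $u:=\lambda-\rho$ and
$u':=\lambda'-\rho$. By Step 4, a non-zero common solution exists if and only if
\[
{}_2F_0[u_1-u_1',u_1-u_2';t]={}_2F_0[u_3'-u_3,u_3'-u_2;t],
\]
since this equality forces both sides to have degree at most $m$. The
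coefficients of $t^n/n!$ on the two sides are $\prod_{j<n}Q_1(j)$ and
$\prod_{j<n}Q_2(j)$, where
\[
Q_1(j):=(j+u_1-u_1')(j+u_1-u_2'),\qquad Q_2(j):=(j+u_3'-u_3)(j+u_3'-u_2).
\]
Put $\omega(u):=u_1u_2+u_1u_3+u_2u_3$. As $u$ and $u'$ have the same sum,
\[
Q_1(j)-Q_2(j)=(u_1-u_3')j+\omega(u')-\omega(u).
\]
The coefficients of $t$ and $t^2$ thus agree if and only if
$\omega(u)=\omega(u')$ and $Q_1(0)(u_1-u_3')=0$. In that case all coefficients
agree, because either $Q_1(0)=Q_2(0)=0$ or $Q_1=Q_2$. The two conditions say
that the cubics $\prod_j(X-u_j)$ and $\prod_j(X-u_j')$ differ by a constant and
share the root $u_1$. This holds exactly when $u'$ is a permutation of $u$. The
formula for the generator is that of Theorem \ref{thm:cons} for $i=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
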